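\documentclass[aps,prd,floatfix,twocolumn,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\gsp}{g_s^Ng_p^e}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\grad}{\boldsymbol{\nabla}}

\begin{document}

\title{Improved bounds and prospects for axion forces on electrons\\ from the Earth's gravity anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive a new limit on the axion monopole-dipole force between nucleons and electron spins for ranges of 10--1000~km, a window left out of the analysis of the E\"ot-Wash spin pendulum. We show that at short wavelengths the horizontal axion gradient follows the deflection of the plumb line, whose statistics are measured. If one band of wavelengths is modeled as a Gaussian random field, the published pendulum data give $|\gsp|<(2.3\text{--}5.8)\times10^{-33}$ at 95\% C.L. This is up to 100 times stronger than the Penning trap limit from the electron $g$-factor, and up to 24 times stronger than the best direct limit. We also show that two runs on opposite sides of a ridge would replace the statistical source by a measured one.
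\end{abstract}

\maketitle

A light axion with $CP$-violating interactions is sourced by ordinary matter, and the gradient of the resulting field acts on spins~\cite{Moody}. This monopole-dipole force exists whether or not axions are the dark matter, and it has been sought over many decades of range (see \cite{OHare,Cong} for reviews). At ranges of kilometers and above the natural source is the Earth.

We work with the couplings
\begin{equation}
\mathcal{L}\supset g_s^N\phi\bar NN+\frac{g_p^e}{2m_e}\,\partial_\mu\phi\,\bar e\gamma^\mu\gamma^5e\,.
\end{equation}
They give the nucleon-electron potential
\begin{equation}
V=\frac{\gsp}{8\pi m_e}\left(\frac{1}{\lambda r}+\frac{1}{r^2}\right)e^{-r/\lambda}\,\boldsymbol\sigma\cdot\hat r\,,
\end{equation}
where $\lambda=1/m_\phi$. Matter of density $\rho$ contains $\rho/m_u$ nucleons per unit volume, with $m_u$ the atomic mass unit. The sum over the source therefore involves a Yukawa version of the Newtonian potential,
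\begin{equation}
U_\lambda(\mathbf x)=G\int d^3x'\,\rho(\mathbf x')\,\frac{e^{-|\mathbf x-\mathbf x'|/\lambda}}{|\mathbf x-\mathbf x'|}\,.
\label{eq:U}
\end{equation}
The electron energy is $H=-\boldsymbol\sigma\cdot\boldsymbol\beta$, with
\begin{align}
\boldsymbol\beta&=\gsp\,E_0\,\frac{\grad U_\lambda}{g_\oplus}\,,\nonumber\\
E_0&=\frac{g_\oplus}{8\pi Gm_um_e}=2.68\times10^{17}~\text{eV},
\label{eq:beta}
\end{align}
and $g_\oplus=9.81~\text{m/s}^2$. The spin precesses at $\omega=2|\boldsymbol\beta|$.

For a spherical Earth $\grad U_\lambda$ is vertical, and we write its magnitude as $g_\oplus F(\lambda)$. With $x=R_\oplus/\lambda$,
\begin{align}
F&=(1+x)e^{-x}\left\langle\frac{\sinh(r/\lambda)}{r/\lambda}\right\rangle\nonumber\\
&\simeq\frac{(1+x)(7x^2+9x-24)}{8x^4}\,.
\label{eq:F}
\end{align}
The average is over the Earth's mass. In the second line we use Fayet's profile $\rho\propto 5/4-r/R_\oplus+R_\oplus/3r$~\cite{Fayet} and drop terms of relative order $e^{-x}$.\footnote{This profile slightly overestimates the density of the crust. A larger $F$ strengthens the earlier limits and weakens ours.}

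Penning traps probe this vertical gradient. Following an estimate in Ref.~\cite{Rings}, Fan and Reig~\cite{FanReig} obtained $\omega<0.7$~rad/s from the electron $g$-factor~\cite{Fan}, which by Eq.~\eqref{eq:beta} means $|\gsp|<8.6\times10^{-34}/F$. They also projected $0.01$~rad/s for an electron-positron comparison. The $^9$Be$^+$ experiment of Wineland \textit{et al.}~\cite{Wineland} corresponds to $|\gsp|<4.8\times10^{-34}/F$.\footnote{That experiment limited the shift of a field-independent hyperfine transition to $13.4~\mu$Hz. Field independence means $g_J\Delta\langle S_z\rangle+g_I\Delta\langle I_z\rangle=0$, so $|\Delta\langle S_z\rangle|\simeq|g_I/g_J|=2.135\times10^{-4}$ and $\omega<0.39$~rad/s. We take both trap limits at face value, without rescaling them to 95\% C.L.} With laboratory source masses, QUAX found $|\gsp|<5.7\times10^{-32}$ at 95\% C.L.\ for long ranges~\cite{QUAX}. Searches with atomic and molecular beams have been proposed~\cite{Beams}. There is also an indirect bound, the product of an equivalence-principle limit on $g_s^N$ and a stellar-cooling limit on $g_p^e$. It is about $4\times10^{-36}$ at $\lambda=200$~km~\cite{OHare,Fayet}. None of the direct limits reaches it, and ours will not either.

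The E\"ot-Wash spin pendulum in Seattle~\cite{Heckel} resolves far smaller energies than the traps. Its 95\% C.L.\ bounds on the static north and east components of $\boldsymbol\beta$, as listed in Table~I of Ref.~\cite{Clayburn}, are
\begin{align}
|\beta_N|&<b_N=5.9\times10^{-21}~\text{eV},\nonumber\\
|\beta_E|&<b_E=8\times10^{-22}~\text{eV}.
\label{eq:data}
\end{align}
The north component is corrected for the gyroscopic torque from the Earth's rotation. A torsion pendulum is blind to the vertical component, so it needs a source with a lateral asymmetry. Reference~\cite{Heckel} used the local terrain for $\lambda\le10$~km and a smooth model of the whole Earth for $\lambda\ge1000$~km. It did not evaluate the source in between, at $m_\phi\simeq2\times10^{-13}$--$2\times10^{-11}$~eV. Regional geological models were used in this window for equivalence-principle tests at the same laboratory~\cite{Schlamminger,Wagner}, but to our knowledge not for the spin data.

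Here we set a limit in the window without a map of the subsurface. The limit can fail only if all horizontal sources nearly cancel in two directions at once, and geodetic data allow us to bound the probability that they do. The statistical description of the gravity field is standard in geodesy~\cite{Kaula}, and limits that allow for a random local field amplitude are familiar from dark matter searches~\cite{Centers}. Our contribution is to relate the pendulum's source to the measured plumb-line spectrum and to derive the resulting limit.

We first identify what the pendulum sees. Write the density as that of a smooth, rotating reference Earth plus a perturbation $\delta\rho$, which includes the topography. Let $\hat z$ be the reference vertical, with the laboratory at $z=0$. Gravity acting on the pendulum sets the fiber along $-\hat z+\eps$, where
\begin{equation}
\eps=\grad_\perp\delta U_\infty/g_\oplus
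\end{equation}
is the deflection of the plumb line. To first order, a horizontal unit vector $\hat e$ is then replaced by $\hat e+(\hat e\cdot\eps)\hat z$. The vertical field $-g_\oplus F\hat z$ projects onto this vector, so the part of $\boldsymbol\beta$ normal to the fiber is
\begin{equation}
\boldsymbol\beta_\perp=\gsp E_0\,\mathbf h\,,\quad
\mathbf h=\mathbf h_0+\frac{\grad_\perp(\delta U_\lambda-F\,\delta U_\infty)}{g_\oplus}\,.
\label{eq:h}
\end{equation}
Here $\mathbf h_0$ comes from the rotation and flattening of the reference Earth. The second term vanishes for $\lambda\to\infty$, as it must, because the fiber then follows the anomalous axion gradient.

Now expand $\delta\rho$ in horizontal Fourier modes $\rho_{\mathbf k}(z)$. We will use only the band
\begin{equation}
k_0=\frac{360}{R_\oplus}<k<k_1=\frac{2190}{R_\oplus}\,,
\label{eq:band}
\end{equation}
which covers wavelengths from 18 to 111~km. Curvature corrections in this band are of order $1/kR_\oplus$, and we neglect them. The transform of Eq.~\eqref{eq:U} is
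\begin{equation}
\delta U_{\lambda,\mathbf k}=\frac{2\pi G}{\kappa}M_{\mathbf k}(\kappa)\,,\quad
M_{\mathbf k}(q)=\int dz\,\rho_{\mathbf k}(z)\,e^{-q|z|},
\label{eq:mode}
\end{equation}
with $\kappa=\sqrt{k^2+\lambda^{-2}}$. We make three assumptions about the band.

(i) \emph{Statistics.} The modes in the band form a Gaussian random field that is homogeneous and isotropic in the horizontal plane. They are independent of the other modes and of the pendulum's measurement errors. Different depths may be correlated.

(ii) \emph{Amplitude.} The band contributes a variance $\sigma_0^2$ to each component of $\eps$, distributed uniformly in $1/k$, with
\begin{equation}
\sigma_0=2.5''=1.21\times10^{-5}.
\end{equation}
We take this from the comparison in Ref.~\cite{Pavlis} between gravity models and astronomically measured deflections at 3561 stations in the contiguous United States. The rms north and east residuals are $2.80''$ and $3.22''$ for a model extending to spherical harmonic degree 360. They fall to $1.12''$ and $1.16''$ for a model extending to degree 2190. Subtracting in quadrature removes the errors of the astronomical observations and leaves $2.57''$ and $3.00''$. We round the smaller value down. The residuals fall roughly as $k^{-1/2}$, which motivates the distribution in $1/k$.

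(iii) \emph{Depth.} The sources of a mode lie at an effective depth of at most $2/k$. Precisely, with $\|\cdot\|$ the rms over the ensemble,
\begin{equation}
k\,\|M_{\mathbf k}'(q)\|\le Q\,\|M_{\mathbf k}(k)\|\quad\text{for }q\ge k\,,\quad Q=2\,.
\label{eq:depth}
\end{equation}
The usual models of the crust satisfy this with room to spare. A surface sheet has $Q=0$. A sheet compensated by an opposite root at depth $D$ has $Q=kD/(e^{kD}-1)<1$. Uniform columns reaching down from the surface have $Q\le1$, and a half-space of uncorrelated layers has $Q=1/\sqrt2$. Any sum of independent sources of these kinds also qualifies, since both sides of Eq.~\eqref{eq:depth} add in quadrature.

We can now compare the axion and gravity fields mode by mode. With $w=k/\kappa$, Eq.~\eqref{eq:mode} gives
\begin{align}
\delta U_{\lambda,\mathbf k}-\delta U_{\infty,\mathbf k}
=\frac{2\pi G}{k}\Big\{&w\,[M_{\mathbf k}(\kappa)-M_{\mathbf k}(k)]\nonumber\\
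&-(1-w)M_{\mathbf k}(k)\Big\}.
\end{align}
Integrating Eq.~\eqref{eq:depth} from $k$ to $\kappa$ bounds the norm of the square bracket by $Q(1/w-1)\|M_{\mathbf k}(k)\|$. Hence
\begin{equation}
\|\delta U_{\lambda,\mathbf k}-\delta U_{\infty,\mathbf k}\|\le(1+Q)(1-w)\,\|\delta U_{\infty,\mathbf k}\|\,.
\label{eq:close}
\end{equation}
The combination in Eq.~\eqref{eq:h} equals $(1-F)\delta U_\infty+(\delta U_\lambda-\delta U_\infty)$. For $Q=2$ the triangle inequality therefore gives
\begin{align}
\|\delta U_{\lambda,\mathbf k}-F\delta U_{\infty,\mathbf k}\|&\ge T\,\|\delta U_{\infty,\mathbf k}\|\,,\nonumber\\
T(y)&=\max\Big\{0,\frac{3}{\sqrt{1+y^2}}-2-F\Big\},
\label{eq:T}
\end{align}
where $y=1/k\lambda$.

Let $\mathbf h_b$ be the part of $\mathbf h$ due to the band. By (i), its north and east components are independent Gaussian variables with a common variance $\sigma_h^2$. Both $\mathbf h_b$ and $\eps$ follow from their potentials through the same factor $i\mathbf k/g_\oplus$. Equation~\eqref{eq:T} and assumption (ii) then imply
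\begin{equation}
\sigma_h\ge\tau\sigma_0\,,\qquad
\tau^2(\lambda)=\frac{1}{y_0-y_1}\int_{y_1}^{y_0}dy\,T^2(y)\,,
\label{eq:tau}
\end{equation}
with $y_0=17.7~\text{km}/\lambda$ and $y_1=2.91~\text{km}/\lambda$. Where $T>0$, the integrand has the antiderivative
\begin{equation}
9\arctan y-6(2+F)\operatorname{arsinh}y+(2+F)^2y\,.
\end{equation}
The values of $\tau$ are listed in Table~\ref{tab}. They stay of order one across the window, whereas the vertical signal $F$ falls by two orders of magnitude toward its lower edge.

To obtain the limit, write the pendulum's measured value as
\begin{equation}
\hat{\boldsymbol\beta}=\gsp E_0\,\mathbf h_b+\mathbf r\,.
\end{equation}
The remainder $\mathbf r$ contains $\mathbf h_0$, all wavelengths outside the band, and the statistical and systematic errors. It can have any size, direction and distribution, provided that it is independent of $\mathbf h_b$. At fixed $\mathbf r$, the components of $\hat{\boldsymbol\beta}$ are independent Gaussians of width $s=|\gsp|E_0\sigma_h$. The weight of a Gaussian in an interval $[-b,b]$ is largest when its mean is zero. For every $\mathbf r$, and hence also on average over $\mathbf r$,
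\begin{align}
p&\equiv P\big(|\hat\beta_N|<b_N,\ |\hat\beta_E|<b_E\big)\nonumber\\
&\le\operatorname{erf}\Big(\frac{b_N}{\sqrt2\,s}\Big)\operatorname{erf}\Big(\frac{b_E}{\sqrt2\,s}\Big)
\le\frac{2b_Nb_E}{\pi s^2}\,.
\label{eq:p}
\end{align}
By Eq.~\eqref{eq:data}, the observed value lies inside this rectangle. The product of error functions decreases with $s$, and at $s=7.36\times10^{-21}$~eV it equals $0.577\times0.0866=0.050$. Larger $s$ is excluded. Together with Eq.~\eqref{eq:tau}, this gives our main result,
\begin{equation}
|\gsp|<\frac{2.26\times10^{-33}}{\tau(\lambda)}\qquad(95\%~\text{C.L.}).
\label{eq:limit}
\end{equation}

\begin{table*}[t]
\caption{Direct upper limits on $|\gsp|$, in units of $10^{-33}$. The source factors $F$ and $\tau$ follow from Eqs.~\eqref{eq:F} and \eqref{eq:tau}. The new limit is Eq.~\eqref{eq:limit}, and it holds under assumptions (i)--(iii). The last column is the ratio of the best earlier limit to the new one.}
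\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccccccc}
$\lambda$ (km) & $F$ & $\tau$ & Electron $g$-factor~\cite{FanReig} & $^9$Be$^+$~\cite{Wineland} & QUAX~\cite{QUAX} & This work & Gain\\
\hline
10   & 0.0014 & 0.39 & 620 & 350 & 57 & 5.8 & 9.8\\
30   & 0.0042 & 0.82 & 210 & 120 & 57 & 2.7 & 21\\
60   & 0.0084 & 0.94 & 100 & 57  & 57 & 2.4 & 24\\
100  & 0.014  & 0.97 & 60  & 34  & 57 & 2.3 & 15\\
300  & 0.045  & 0.95 & 19  & 11  & 57 & 2.4 & 4.5\\
1000 & 0.18   & 0.82 & 4.8 & 2.7 & 57 & 2.8 & 1.0\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} compares Eq.~\eqref{eq:limit} with the earlier results. It is stronger than the electron $g$-factor limit throughout the window. It improves on the best direct limit by a factor of 10--24 between 10 and 100~km, and it meets the $^9$Be$^+$ limit at the upper edge. Between 10 and 30~km it is also stronger than the projected electron-positron comparison, which corresponds to $1.2\times10^{-35}/F$.

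The main systematic uncertainty is the source model. The confidence level in Eq.~\eqref{eq:limit} refers to an ensemble of crusts as well as to repetitions of the experiment. A cancellation at the actual site is therefore shown to be improbable, and is not ruled out. For a coupling at the best earlier limit and $10\le\lambda\le100$~km, Eq.~\eqref{eq:p} gives $p<6\times10^{-4}$. We now examine how much each assumption matters.

Gaussianity is needed only to bound the peak of the probability density of $\mathbf h_b$ at fixed $\mathbf r$. Suppose that the true peak is $C$ times higher than $1/(2\pi\tau^2\sigma_0^2)$, because of a non-Gaussian shape, correlations with other wavelengths, or a smaller local variance. The last bound in Eq.~\eqref{eq:p} is then multiplied by $C$, and the limit weakens by at most $1.06\sqrt C$. For $\lambda\le100$~km, the earlier limits would become competitive only for $C\gtrsim80$. For comparison, the Australian stations of Ref.~\cite{Pavlis}, on a much flatter continent, give $\sigma_0\simeq1.5''$, or $C\simeq3$.

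The laboratory stands in the Seattle basin, a pronounced gravity low some tens of kilometers across~\cite{Danes}. The region is thus far from smooth. Near the bottom of such a low, however, the longer wavelengths in our band could have an unusually small gradient. To allow for this we may move all wavelengths above 37~km, that is $k<k_1/2$, into $\mathbf r$. One fifth of the variance remains. Repeating the calculation gives $|\gsp|<7\times10^{-33}$ from 10 to 300~km, which is still the strongest direct limit there.

The spectral shape and the source depth matter only at the shortest ranges. Placing all of the variance at $k_0$, the least favorable choice, weakens the limit by less than 10\% for $\lambda\ge60$~km. Raising $Q$ from 2 to 10 weakens it by about 5\% at 100~km and by a factor of 3.5 at 10~km.

A future measurement could dispense with assumptions (i) and (ii) by running the pendulum on the east and west flanks of a ridge, a distance $L$ apart. This is the geometry of Maskelyne's Schiehallion experiment~\cite{Maskelyne}, and single cliffs and hillsides have long served as fifth-force sources~\cite{Thieberger,Stubbs}. Distant sources drop out of the difference between the two runs, and $\mathbf h_0$ has no east component. Equation~\eqref{eq:h} gives
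\begin{equation}
\Delta h_E=(1-F)\,\Delta\epsilon_E+\frac{\Delta\,\partial_E(\delta U_\lambda-\delta U_\infty)}{g_\oplus}\,.
\label{eq:two}
\end{equation}
The first term can be measured with a zenith camera and satellite positioning. To bound the second, assume Eq.~\eqref{eq:depth} at all $k$. Taking the difference multiplies each mode by at most $kL$, and $(1-w)k\lambda$ has the maximum value $0.3003$, at $k\lambda=0.79$. By Eq.~\eqref{eq:close}, the rms of the second term is then below $0.91\,(L/\lambda)\,\sigma_{\rm tot}$, where $\sigma_{\rm tot}$ is the total rms deflection per component in the region.

As an example, take sinusoidal relief with amplitude $a=500$~m, half-wavelength $L=3$~km and density $2.7~\text{g/cm}^3$. In the thin-sheet approximation $\Delta\epsilon_E=4\pi G\rho a/g_\oplus=24''$, and we adopt $20''$. For $\sigma_{\rm tot}=10''$, the rms of the second term in Eq.~\eqref{eq:two} is below 14\% of the first at $\lambda=10$~km and below 1.4\% at 100~km. If each run matches the accuracy $b_E$ already achieved, with independent errors, the reach is
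\begin{equation}
|\gsp|\simeq\frac{\sqrt2\,b_E}{E_0(1-F)\,\Delta\epsilon_E}=\frac{4.3\times10^{-35}}{1-F}\,.
\end{equation}
This exceeds the electron-positron projection by a factor of 200 at 10~km, 20 at 100~km and 1.3 at 1000~km. The east component is free of the gyroscopic torque, but tilt and gravity gradients would have to be controlled at both sites as well as they were in Seattle.

To summarize, at wavelengths short compared with the range of the force, the horizontal axion gradient is fixed by the deflection of the plumb line. With a statistical model normalized to measured deflections, existing spin pendulum data give $|\gsp|<(2.3\text{--}5.8)\times10^{-33}$ for ranges of 10--1000~km. This improves the electron $g$-factor limit by up to two orders of magnitude and the best direct limit by up to a factor of 24. Two runs on opposite sides of a ridge would turn the source into a measured quantity and could gain a further factor of 50 or more.

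\begin{thebibliography}{99}
\bibitem{Moody} J.~E.~Moody and F.~Wilczek, Phys.\ Rev.\ D \textbf{30}, 130 (1984).
\bibitem{OHare} C.~A.~J.~O'Hare and E.~Vitagliano, Phys.\ Rev.\ D \textbf{102}, 115026 (2020), arXiv:2010.03889.
\bibitem{Cong} L.~Cong \textit{et al.}, Rev.\ Mod.\ Phys.\ \textbf{97}, 025005 (2025).
\bibitem{Fayet} P.~Fayet, arXiv:2603.21275.
\bibitem{Rings} P.~Agrawal, D.~E.~Kaplan, O.~Kim, S.~Rajendran, and M.~Reig, arXiv:2210.17547.
\bibitem{FanReig} X.~Fan and M.~Reig, arXiv:2310.18797.
\bibitem{Fan} X.~Fan, T.~G.~Myers, B.~A.~D.~Sukra, and G.~Gabrielse, Phys.\ Rev.\ Lett.\ \textbf{130}, 071801 (2023).
\bibitem{Wineland} D.~J.~Wineland, J.~J.~Bollinger, D.~J.~Heinzen, W.~M.~Itano, and M.~G.~Raizen, Phys.\ Rev.\ Lett.\ \textbf{67}, 1735 (1991).
\bibitem{QUAX} N.~Crescini \textit{et al.}, Phys.\ Rev.\ D \textbf{105}, 022007 (2022).
\bibitem{Beams} P.~Agrawal, N.~R.~Hutzler, D.~E.~Kaplan, S.~Rajendran, and M.~Reig, arXiv:2309.10023.
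\bibitem{Heckel} B.~R.~Heckel, E.~G.~Adelberger, C.~E.~Cramer, T.~S.~Cook, S.~Schlamminger, and U.~Schmidt, Phys.\ Rev.\ D \textbf{78}, 092006 (2008), arXiv:0808.2673.
\bibitem{Clayburn} N.~B.~Clayburn and L.~R.~Hunter, arXiv:2306.05327.
\bibitem{Schlamminger} S.~Schlamminger, K.-Y.~Choi, T.~A.~Wagner, J.~H.~Gundlach, and E.~G.~Adelberger, Phys.\ Rev.\ Lett.\ \textbf{100}, 041101 (2008), arXiv:0712.0607.
\bibitem{Wagner} T.~A.~Wagner, S.~Schlamminger, J.~H.~Gundlach, and E.~G.~Adelberger, Class.\ Quantum Grav.\ \textbf{29}, 184002 (2012), arXiv:1207.2442.
\bibitem{Kaula} W.~M.~Kaula, J.\ Geophys.\ Res.\ \textbf{64}, 2401 (1959).
\bibitem{Centers} G.~P.~Centers \textit{et al.}, Nat.\ Commun.\ \textbf{12}, 7321 (2021).
\bibitem{Pavlis} N.~K.~Pavlis, S.~A.~Holmes, S.~C.~Kenyon, and J.~K.~Factor, J.\ Geophys.\ Res.\ \textbf{117}, B04406 (2012).
\bibitem{Danes} Z.~F.~Dane\v{s} \textit{et al.}, J.\ Geophys.\ Res.\ \textbf{70}, 5573 (1965).
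\bibitem{Maskelyne} N.~Maskelyne, Phil.\ Trans.\ R.\ Soc.\ \textbf{65}, 500 (1775).
\bibitem{Thieberger} P.~Thieberger, Phys.\ Rev.\ Lett.\ \textbf{58}, 1066 (1987).
\bibitem{Stubbs} C.~W.~Stubbs \textit{et al.}, Phys.\ Rev.\ Lett.\ \textbf{58}, 1070 (1987).
\end{thebibliography}

\end{document}
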